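\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Spherical colorings are optimal for avoiding short progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_m$ be a set of $m$ collinear points with unit spacing. Currier, Moore, and Yip used spherical colorings to show that $\E^n\not\to(\ell_3,\ell_{20})$, $\E^n\not\to(\ell_4,\ell_{14})$, $\E^n\not\to(\ell_5,\ell_8)$, and $\E^n\not\to(\ell_3,\ell_3,\ell_8)$ for all $n$. We prove that every statement of this kind, if true in all dimensions, is witnessed by a spherical coloring. The question is therefore equivalent to a coloring problem on the rational line. We deduce that $\E^n\to(\ell_3,\ell_{10})$ and $\E^n\to(\ell_4,\ell_8)$ for large $n$, where the best known results were $(\ell_3,\ell_6)$ and $(\ell_4,\ell_4)$. We also deduce that $\E^n\to(\ell_3,\ell_3,\ell_4)$ for large $n$, so the four colors used by Erd\H{o}s et al.\ to avoid $\ell_3$ are necessary. In the other direction, we improve the three-color result to $\E^n\not\to(\ell_3,\ell_3,\ell_7)$. No proof uses a computer.
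\end{abstract}

\section{Introduction}

We write $\E^n$ for $\R^n$ with the Euclidean norm. Given finite configurations $K_1,\dots,K_r$, the notation $\E^n\to(K_1,\dots,K_r)$ means that every coloring of $\E^n$ with the colors $1,\dots,r$ has, for some $i$, a congruent copy of $K_i$ in color $i$. Its negation is written $\E^n\not\to(K_1,\dots,K_r)$. The study of this relation goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{E73}. Our main interest is in the progression $\ell_m$, a congruent copy of $\{0,1,\dots,m-1\}$.

We begin with the known positive results. Szlam \cite{S01} showed that $\E^n\to(\ell_2,\ell_m)$ once $n$ is large in terms of $m$. Much less is known when both progressions have at least three points. Erd\H{o}s et al.\ \cite{E73} proved $\E^3\to(\ell_3,\ell_3)$, and Currier, Moore, and Yip \cite{CMY24} lowered the dimension to $2$. Recently, Hoff, Hu, and Liu \cite{HHL} used Fourier analysis and linear programming to prove $\E^7\to(\ell_3,\ell_6)$ and $\E^4\to(\ell_4,\ell_4)$.

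The negative results that hold in all dimensions come from \emph{spherical} colorings, in which the color of $x$ is a function of $|x|$. In this way Erd\H{o}s et al.\ \cite[Theorem 12]{E73} avoided a monochromatic $\ell_3$ with four colors, $\ell_4$ with three colors, and $\ell_6$ with two colors. Conlon and Wu \cite{CW23} proved $\E^n\not\to(\ell_3,\ell_{10^{50}})$, and F\"uhrer and T\'oth \cite{FT24} replaced $10^{50}$ by $1177$. Currier, Moore, and Yip \cite{CMY} then obtained, for all $n$,
\begin{gather}
\E^n\not\to(\ell_3,\ell_{20}),\qquad \E^n\not\to(\ell_4,\ell_{14}),\qquad \E^n\not\to(\ell_5,\ell_8),\label{eq:two}\\
\E^n\not\to(\ell_3,\ell_3,\ell_8),\qquad \E^n\not\to(\ell_3,\ell_4,\ell_7),\qquad \E^n\not\to(\ell_3,\ell_5,\ell_5).\label{eq:three}
\end{gather}
Leung and Yip \cite{LY} have since simplified this method and sharpened its results on unequal spacings. To our knowledge, \eqref{eq:two} and \eqref{eq:three} have not been improved.

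It is natural to ask whether colorings of some other kind could do better. Our first theorem says that they cannot.

\begin{thm}\label{thm:spherical}
Let $K_1,\dots,K_r\subset\Q^d$ be finite. If $\E^n\not\to(K_1,\dots,K_r)$ for every $n$, then there is a map $\psi\colon\R\to\{1,\dots,r\}$ such that the coloring $x\mapsto\psi(|x|^2)$ witnesses this for every $n$.
\end{thm}

This covers all progressions $\ell_m$, and also their dilates by any $\alpha$ with $\alpha^2\in\Q$. Thus a short argument about colorings of numbers can now rule out \emph{all} colorings of $\E^n$. This gives the following limits on how far \eqref{eq:two} and \eqref{eq:three} can be improved.

\begin{thm}\label{thm:positive}
If $n$ is sufficiently large, then $\E^n\to(\ell_3,\ell_{10})$, $\E^n\to(\ell_4,\ell_8)$, and $\E^n\to(\ell_3,\ell_3,\ell_4)$.
\end{thm}

In particular, $\E^n\to(\ell_3,\ell_3,\ell_3)$ for large $n$, so the four-coloring of \cite{E73} uses as few colors as possible. We also give a new coloring, which strengthens the first two statements in \eqref{eq:three} simultaneously.

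\begin{thm}\label{thm:337}
$\E^n\not\to(\ell_3,\ell_3,\ell_7)$ for every $n$.
\end{thm}

Let $m_j$ be the least $m$ such that $\E^n\not\to(\ell_j,\ell_m)$ for all $n$. Then \eqref{eq:two} and Theorem~\ref{thm:positive} give
\[
11\le m_3\le 20,\qquad 9\le m_4\le14,\qquad 5\le m_5\le 8.
\]
We do not lower the three upper bounds here, nor do we determine these numbers. However, by Corollary~\ref{cor:finite} below, if one of the bounds in \eqref{eq:two} is sharp, then this can be certified by a finite search over colorings of an interval of integers. Unlike the results of \cite{HHL}, Theorem~\ref{thm:positive} comes with no explicit dimension.

\section{A general framework}\label{sec:framework}

Let $K\subset\Q^d$ be finite. A \emph{profile} of $K$ is a family of numbers
\[
\bigl(|a|^2+\langle b,a\rangle+c\bigr)_{a\in K},\qquad b\in\R^d,\ c\in\R.
\]
We call it \emph{rational} if $b\in\Q^d$ and $c\in\Q$. The profiles of $\ell_m$ are the sequences $(k^2+bk+c)_{0\le k<m}$, that is, the sequences $X_0,\dots,X_{m-1}$ whose second differences $X_{k-1}-2X_k+X_{k+1}$ all equal $2$. The terms of a profile need not be distinct. The following observation underlies all of the colorings mentioned above.

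\begin{lem}\label{lem:profile}
The squared norms of the points of a congruent copy of $K$ form a profile of $K$.
\end{lem}

\begin{proof}
Fix $a_0\in K$. The copy is the image of a map $a\mapsto x_0+U(a-a_0)$, where $U$ is a linear isometry on the span of $K-a_0$. Expanding $|x_0+U(a-a_0)|^2$ gives $|a|^2$ plus an affine function of $a$.
\end{proof}

Our main tool says that, on a suitable copy of any given rational set, an arbitrary coloring looks spherical. It is proved in Section~\ref{sec:canonical}.

\begin{prop}\label{prop:canonical}
Let $F\subset\Q^d$ be finite and let $r\geq1$. There is an $n$ such that, for every $r$-coloring $\chi$ of $\E^n$, some isometric embedding $\iota\colon F\to\E^n$ satisfies
\[
\chi(\iota(x))=\chi(\iota(y))\quad\text{for all } x,y\in F\text{ with }|x|=|y|.
\]
\end{prop}

Theorem~\ref{thm:spherical} is part of the next corollary.

\begin{cor}\label{cor:equiv}
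For finite sets $K_1,\dots,K_r\subset\Q^d$, the following are equivalent.
\begin{enumerate}
\item $\E^n\not\to(K_1,\dots,K_r)$ for every $n$.
\item There is an $r$-coloring of $\Q$ such that, for each $i$, no rational profile of $K_i$ has all its terms in color $i$.
\item There is an $r$-coloring $\psi$ of $\R$ such that $x\mapsto\psi(|x|^2)$ witnesses $\E^n\not\to(K_1,\dots,K_r)$ for every $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (3) implies (1). Given a coloring as in (2), compose it with a $\Q$-linear map $\R\to\Q$ that fixes $1$. This map sends profiles of $K_i$ to rational profiles of $K_i$, so Lemma~\ref{lem:profile} gives (3).

Suppose that (2) fails. By compactness, there is a finite list of rational profiles, the $j$-th being a profile of $K_{i_j}$ with parameters $b_j,c_j$, such that in every $r$-coloring of $\Q$ the $j$-th profile has color $i_j$ for some $j$. Adding one rational number to all the $c_j$ preserves this property, so we may assume that $c_j\ge|b_j|^2/4$. By the four-square theorem, there is $w_j\in\Q^4$ with $|w_j|^2=c_j-|b_j|^2/4$. The set
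\[
F_j=\{(a+b_j/2,\,w_j):a\in K_{i_j}\}\subset\Q^{d+4}
\]
is congruent to $K_{i_j}$, and its squared norms form the $j$-th profile. Apply Proposition~\ref{prop:canonical} to $F=\bigcup_jF_j$. Any $r$-coloring $\chi$ of $\E^n$ then induces a well-defined coloring $|x|^2\mapsto\chi(\iota(x))$ of the squared norms of $F$. Hence some $\iota(F_j)$ has color $i_j$, and (1) fails.
\end{proof}

Compactness and clearing denominators give a finite form of this criterion.

\begin{cor}\label{cor:finite}
Let $s_1,\dots,s_r\ge3$. Then $\E^n\to(\ell_{s_1},\dots,\ell_{s_r})$ holds for some $n$ if and only if there are positive integers $N$ and $L$ with the following property: every $r$-coloring of $\{1,\dots,L\}$ has, for some $i$, a sequence of $s_i$ terms of color $i$ whose second differences all equal $N$.
\end{cor}

\subsection{Outline of the proofs}

To prove Theorem~\ref{thm:positive}, we show that condition (2) of Corollary~\ref{cor:equiv} fails. The most useful profiles are translates of stretches of the sequences
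\begin{equation}\label{eq:basic}
k^2:\ \dots,9,4,1,0,1,4,9,\dots\qquad\text{and}\qquad k^2+k:\ \dots,12,6,2,0,0,2,6,12,\dots,
\end{equation}
since they have repeated terms. They force strong arithmetic structure on each coset of $\Z$, and this structure leads to a contradiction. Theorem~\ref{thm:337} needs only Lemma~\ref{lem:profile}. Its coloring has the form $\lfloor d|x|^2\rfloor\bmod p$ considered in \cite{CMY}.

\section{Proof of Theorem~\ref{thm:positive} and Theorem~\ref{thm:337}}

\subsection{Proof of Theorem~\ref{thm:positive}}

In each case we assume that a coloring of $\Q$ as in Corollary~\ref{cor:equiv}(2) exists, and we derive a contradiction. A \emph{gap} of a discrete set of numbers is the distance between two consecutive elements. Gaps are read from left to right.

\begin{proof}[Proof that $\E^n\to(\ell_3,\ell_{10})$]
Fix $x_0\in\Q$ and let $A=\{t\in\Z:x_0+2t\text{ is red}\}$. Using the profiles of $\ell_3$, and the terms $-5\le k\le4$ of $k^2+k$, we see that
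\begin{enumerate}
\item[(a)] $A$ does not contain all of $y-g$, $y$, $y+g+1$, for any integers $y$ and $g\ge0$;
\item[(b)] $A$ meets every translate of $\{0,1,3,6,10\}$.
\end{enumerate}
We claim that all gaps of $A$ are even. By (b), $A$ is unbounded in both directions, and by (a) its gaps are at least $2$. After translating, let $-g$ and $0$ be consecutive elements of $A$. Then $1\notin A$ and $g+1\notin A$ by (a). The translates in (b) starting at $-2$, $-4$, and $-5$ give
\[
g\ge3\Rightarrow A\cap\{4,8\}\ne\emptyset,\qquad
g\ge5\Rightarrow A\cap\{2,6\}\ne\emptyset,\qquad
g\ge6\Rightarrow 5\in A.
\]
If $g\geq6$, then $5\in A$, so $6\notin A$ and $2\in A$. But $0,2,5$ violates (a). Hence $g\le5$. Since $g+1\notin A$, we also have $2\in A$ if $g=5$, and $8\in A$ if $g=3$.

Consider a gap $3$. By (a), the gap before it is not $2$, so it is at least $3$. Thus some run of gaps starting with our gap $3$ has sum $4$ or $8$. As the run $3,2,3$ violates (a), every gap $3$ is followed either by $5$ or by $3,2$. The second option is impossible, because its own gap $3$ is followed by $2$. So the gaps continue $3,5,2$, which contradicts the rule that $8\in A$ when $g=3$. Thus there is no gap $3$.

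Next consider a gap $5$. The gap before it is not $4$ by (a), and it is not $5$ because a gap $5$ is followed by $2$. So it is $2$. The gap before that one is not $2$, since $2,2,5$ violates (a). It is not larger either, since no run of gaps starting with $2,5$ has sum $4$ or $8$. This proves the claim.

Taking $x_0=0$ and $x_0=1$, we find that the red integers lie in one even and one odd class modulo $4$. The other two classes have the form $a$ and $a+1$. Then $a+k^2$ is blue for every integer $k$, a contradiction.
\end{proof}

\begin{proof}[Proof that $\E^n\to(\ell_4,\ell_8)$]
By \eqref{eq:basic}, no translate of $\{0,2\}$, $\{0,1,4\}$, or $\{0,4,10,18\}$ is red; the last set comes from the terms $2,6,12,20$. Likewise, there is a red point in every translate of $\{0,2,6,12\}$ and in every set $S_x=x+\{0,1,4,9,16\}$.

\emph{Step 1: gaps.} After translating, let $-g$ and $0$ be consecutive red points of a coset of $2\Z$. Then $g\geq4$ and $2$ is blue. The translates of $\{0,2,6,12\}$ starting at $-4$, $-8$, and $-10$ show that $8$ is red if $g\geq6$, that $4$ is red if $g\ge10$, and that $g\le10$. So a gap of size at least $6$ is followed by $8$ or by $4,4$, and a gap $10$ is followed by $4,4$. In particular, a gap $6$ can only come after a gap $4$, and this would produce a red translate of $\{0,4,10,18\}$. Hence all gaps are $4$, $8$, or $10$, and no two red points are at distance $2$ or $6$.

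\emph{Step 2: every coset of $\Z$ contains three red points $x,x+4,x+8$.} Otherwise, Step 1 shows that all gaps are $8$ in both cosets of $2\Z$ that it contains. Its red points then form two classes modulo $8$. Since $S_x\equiv x+\{0,1,4\}\pmod 8$, at most six classes of $x$ give a set $S_x$ with a red point, a contradiction.

\emph{Step 3: if $x,x+4,x+8$ are red, then so are $x+9,x+13,x+17$.} Take $x=0$. The points $-2,2,6,10,14$ are blue by Step 1, and $1,5$ are blue because of $\{0,1,4\}$. We argue in turn:
\begin{itemize}
\item $S_1=\{1,2,5,10,17\}$ shows that $17$ is red. So $11$ and $15$ are blue.
\item $S_{-2}=\{-2,-1,2,7,14\}$ shows that $-1$ or $7$ is red. Neither $\{-1,0,3\}$ nor $\{3,4,7\}$ is red, so $3$ is blue.
\item $S_2=\{2,3,6,11,18\}$ shows that $18$ is red. So $12,16,20$ are blue. The gap from $8$ to $18$ is $10$, so $22$ is red and $28$ is blue.
\item $S_{11}=\{11,12,15,20,27\}$ shows that $27$ is red. So $21$ is blue.
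\item $S_5=\{5,6,9,14,21\}$ and $S_{12}=\{12,13,16,21,28\}$ show that $9$ and $13$ are red.
\end{itemize}

\emph{Step 4: three cosets.} By Steps 2 and 3, for $j=0,1,2$ there is $a_j\in j/3+\Z$ such that all large points of $a_j+\{-4,0,4\}+9\Z$ are red. Let $s=a_0+a_1+a_2$. The integers $s-3a_j$ are distinct modulo $3$ and have sum $0$. Define $D_j\in\{-4,\dots,4\}$ by $s-3a_j+4D_j\equiv2\pmod9$. Then the $D_j$ are distinct modulo $3$, and their sum is $6$ modulo $9$.

Call a pair of integers \emph{good} if it equals $(e_0-2e_1+e_2,\ e_1-2e_2+e_3)$ for some $e_0,\dots,e_3\in\{0,\pm1\}$. Equivalently, it is within $1$ in each coordinate of one of
\[
(0,0),\quad\pm(1,1),\quad\pm(2,-1),\quad\pm(1,-2),\quad\pm(3,-3).
\]
There are nine possibilities for $\{D_0,D_1,D_2\}$. In each of them, as listed here, the first two entries form a good pair:
\begin{gather*}
(1,-1,-3),\quad(1,2,3),\quad(0,1,-4),\quad(3,-1,4),\quad(0,2,4),\\
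(4,-4,-3),\quad(-2,-1,0),\quad(-2,2,-3),\quad(3,-2,-4).
\end{gather*}
So let $(D_i,D_j)$ be good, with $\{i,j,l\}=\{0,1,2\}$. Both second differences of
\[
a_l+4e_0,\quad a_i+4e_1,\quad a_j+4e_2,\quad a_l+4e_3
\]
are $2$ modulo $9$. Change the two outer terms by multiples of $9$ so that both second differences equal $2$, and then add a large multiple of $9$ to all four terms. The result is a red profile of $\ell_4$, a contradiction.
\end{proof}

\begin{proof}[Proof that $\E^n\to(\ell_3,\ell_3,\ell_4)$]
Let the colors be red, green, and blue, in this order. By \eqref{eq:basic}, no two red points and no two green points are at distance $1$ or $2$, and no translate of $\{0,2\}$ or $\{0,1,4\}$ is blue.

Consider a coset of $\Z$. Any three consecutive points include a blue one, and no two blue points are at distance $2$. So the maximal runs of non-blue points have length exactly $2$, and the blue runs have length at most $2$. A blue run $x,x+1$ would make $x+4$ blue, which is impossible. Hence the blue points form one class modulo $3$. The remaining points have gaps $1$ and $2$, so they alternate between red and green. Thus the red points also form one class modulo $3$.

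For $j=0,1,2$, choose $a_j\in j/3+\Z$ with $a_j+3\Z$ red, and let $s=a_0+a_1+a_2$. The integers $s-3a_j$ are distinct modulo $3$. Hence $a_i-2a_j+a_l\equiv2\pmod3$ for some ordering $i,j,l$ of $0,1,2$. Changing $a_l$ by a multiple of $3$ gives a red profile of $\ell_3$, a contradiction.
\end{proof}

\begin{rem}
We do not know whether $\E^n\to(\ell_5,\ell_5)$ for large $n$. A certificate as in Corollary~\ref{cor:finite} would need $5\mid N$. Indeed, if $5\nmid N$, color $t$ red when $t\equiv0,N,2N\pmod5$ and blue otherwise. Five terms with second differences $N$ fill a translate of $\{0,2N,3N\}$ modulo $5$, and no such translate is monochromatic.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:337}}

Color $x\in\E^n$ according to the residue of $9|x|^2$ modulo $32$:
\[
\text{red on }[9,16),\qquad\text{green on }[25,32),\qquad\text{blue on }[0,9)\cup[16,25).
\]
By Lemma~\ref{lem:profile}, the values $9|x|^2$ have second differences $18$ along any copy of $\ell_m$. Three numbers in a half-open interval of length $7$ have second difference in $(-14,14)$, and no number in this interval is congruent to $18$ modulo $32$. So there is no red or green $\ell_3$.

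Suppose that $x_0,\dots,x_6$ form a blue $\ell_7$. Let $z_k\in[0,9)$ be the residue of $9|x_k|^2$ modulo $16$, and put $\delta_k=z_{k-1}-2z_k+z_{k+1}$ for $1\le k\le5$. Then $\delta_k\equiv2\pmod{16}$ and $|\delta_k|<18$, so $\delta_k\in\{2,-14\}$. If every $\delta_k$ equals $2$, then $z_0-2z_3+z_6=18$, which is impossible. Hence $\delta_k=-14$ for some $k$, and by reversing the progression we may assume that $k\ge3$. But then
\[
-36<z_{k-3}-4z_k+3z_{k+1}=\delta_{k-2}+2\delta_{k-1}+3\delta_k\le2+4-42=-36,
\]
a contradiction. \qed

\section{Proof of Proposition~\ref{prop:canonical}}\label{sec:canonical}

When all points of $F$ have the same norm, Proposition~\ref{prop:canonical} says that a rational spherical set is Ramsey. That case follows from OpenAI's classification of Ramsey sets \cite{OAI}, and our proof shares several ideas with that work. These are the use of Gaussians to obtain coordinates that agree up to permutation, products of group-valued tuples weighted by their scale, permutation averaging followed by corrections of small weight, and the preparation of several weights in advance to compensate for an unknown number of repetitions.

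The new difficulty is that several concentric spheres must be handled on a single copy of $F$, whose points cannot all be given the same color. We deal with it through the exact identity in Lemma~\ref{lem:multiset} and the induction in Lemma~\ref{lem:merge}. The latter merges two color classes at a time, in the spirit of K\v{r}\'i\v{z} \cite{K91}. We use no result from \cite{OAI} or \cite{K91}.

By scaling and then enlarging $F$, we may assume that $F\subset\Z^d$, that $|F|\geq3$, and that $F$ is invariant under signed permutations of the coordinates. A function on $F$ is \emph{radial} if its value at $x$ depends only on $|x|$. The \emph{weight} of a list $u_1,\dots,u_s$ of affine functions $\R^d\to\R$ is the matrix $\sum_j\nabla u_j\nabla u_j^{T}$. If the weight is the identity $I$, then $x\mapsto(u_1(x),\dots,u_s(x))$ is an isometric embedding.

Our first lemma embeds $F$ so that points of equal norm differ only by a permutation of the coordinates.

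\begin{lem}\label{lem:multiset}
There is a list $u_1,\dots,u_s$ of weight $I$ such that the multiset $\{u_1(x),\dots,u_s(x)\}$ is a radial function of $x\in F$.
\end{lem}

\begin{proof}
The vectors in $V=\{(x,1):x\in F\}\subset\Z^{d+1}$ are primitive, and no two are parallel. For a finitely supported function $\mu\colon\Z^{d+1}\to\R$, a vector $v\in V$, and $t\in\Z$, put
\[
\mu_v(t)=\sum_{\langle a,v\rangle=t}\mu(a).
\]
The \emph{deficit} of $\mu$ at $(v,t)$ is $\max\{\mu_w(t):w\in V,\ |w|=|v|\}-\mu_v(t)$, and the \emph{height} of $(v,t)$ is $|t|/|v|$. We will find a nonnegative $\mu$ whose deficits all vanish and which is positive at $a_0=(1,0,\dots,0)$. All constants below depend only on $V$.

Let $R$ be large. Start with $\mu(a)=e^{-\pi|a|^2/R^2}$ for $|a|\le R^2$, and $\mu(a)=0$ otherwise. The lattice $v^\perp\cap\Z^{d+1}$ has covolume $|v|$, so Poisson summation gives, uniformly in $t$,
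\[
\sum_{\langle a,v\rangle=t}e^{-\pi|a|^2/R^2}=\frac{R^d}{|v|}\,e^{-\pi t^2/(R^2|v|^2)}\bigl(1+O(e^{-cR^2})\bigr)
\]
for some $c>0$. The main term depends on $v$ only through $|v|$, and the truncation removes total mass at most $e^{-R^2}$. Hence the sum of all deficits is at most $e^{-c'R^2}$ for some $c'>0$. Also, the deficits vanish at heights above $R^2$.

Next we move the deficits to bounded height. For each $(v,t)$, choose $a(v,t)\in\Z^{d+1}$ with $\langle a(v,t),v\rangle=t$, at bounded distance from $tv/|v|^2$. Since no two vectors of $V$ are parallel, there are $\rho\in(0,1)$ and $H>0$ such that
\begin{equation}\label{eq:contract}
\frac{|\langle a(v,t),w\rangle|}{|w|}\le\rho\,\frac{|t|}{|v|}\qquad\text{whenever } w\in V\setminus\{v\}\text{ and }\frac{|t|}{|v|}\ge H.
\end{equation}
Suppose that the deficits vanish at heights above $T$, where $T>H$, and let $T'=\max(\rho T,H)$. Simultaneously for all $(v,t)$ of height in $(T',T]$, increase $\mu$ at $a(v,t)$ by the deficit at $(v,t)$. By \eqref{eq:contract}, the deficits now vanish at heights above $T'$. Adding mass $m$ at one point raises the sum of the deficits by at most $|V|^2m$, so this step multiplies that sum by at most $1+|V|^2$. After $O(\log R)$ steps, the deficits vanish at heights above $H$, and their sum is at most $R^{O(1)}e^{-c'R^2}$.

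Now consider the linear map $\partial\mu=(\mu_v(t)-\mu_w(t))_{|v|=|w|,\ t\in\Z}$ on finitely supported functions. The vectors in its image that vanish at heights above $H$ form a finite-dimensional space, independent of $R$. On this space, fix a linear right inverse $\sigma$ of $\partial$. The values of $\sigma$ are all supported in a fixed finite set $S$, which we take to contain $a_0$. For large $R$ we have $\mu\ge1/2$ on $S$, while $\sigma(\partial\mu)$ tends to zero. Thus $\mu-\sigma(\partial\mu)$ is nonnegative, is positive at $a_0$, and has no deficits.

The equations $\partial\mu=0$ have integer coefficients, so there is a solution with the same support whose nonzero values are positive integers. Summing over the signed permutations of the first $d$ coordinates, we may assume that it is invariant under them. List each function $x\mapsto\langle a,(x,1)\rangle$ with multiplicity $\mu(a)$. The multiset of values is radial. The weight is nonzero and invariant under signed permutations, so it is a positive multiple of $I$. Rescaling the functions completes the proof.
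\end{proof}

We now pass to a group that records all colorings at once. Let $\Sigma$ be the semigroup of nonempty finite words over the alphabet $\R$, and let $\beta\Sigma$ be its Stone--\v{C}ech compactification. We use the following standard facts \cite[Chapters 1--4]{HS}.
\begin{itemize}
\item Every finite coloring of $\Sigma$ extends continuously to $\beta\Sigma$, and these extensions separate points.
\item Concatenation extends to an associative product on $\beta\Sigma$. Right multiplication by any element is continuous, and so is left multiplication by any element of $\Sigma$.
\item There is an idempotent $\omega$ such that $L=(\beta\Sigma)\omega$ is compact and $G=\omega L$ is a group with identity $\omega$. We write $1$ for this identity.
\end{itemize}
Tuples indexed by $F$ are multiplied coordinatewise, and an element of $\beta\Sigma$ is identified with the corresponding constant tuple.

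For a positive semidefinite matrix $Q$, let $W_Q\subset\Sigma^F$ be the set of tuples of words $(u_1(x)\cdots u_s(x))_{x\in F}$ arising from lists of weight $Q$. Let $T_Q$ be its closure in $(\beta\Sigma)^F$, and let $M_Q=T_Q\cap G^F$. For a number $\lambda\geq0$, we abbreviate $T_{\lambda I}$ and $M_{\lambda I}$ to $T_\lambda$ and $M_\lambda$. Applying the two continuity properties in turn to $W_QW_{Q'}\subset W_{Q+Q'}$ gives
\[
T_QT_{Q'}\subset T_{Q+Q'}\qquad\text{and}\qquad M_QM_{Q'}\subset M_{Q+Q'}.
\]
All constant tuples lie in $T_0$. Our goal is to find a radial element of $T_1$.

Write $[t]$ for the word with the single letter $t$. Put $g(t)=(\omega[t]\omega)(\omega[0]\omega)^{-1}\in G$, and let $\Gamma$ be the subgroup generated by these elements. For an affine function $u$, the tuple $g\circ u$ lies in $M_Q$ with $Q=\nabla u\nabla u^T$. In particular, every $M_Q$ is nonempty. Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be the lower central series, and let $f=|F|-1\geq2$.

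\begin{lem}\label{lem:twopoint}
Let $x\ne y$ be points of $F$, let $\gamma,\gamma'\in\Gamma$, and let $\ve>0$. There is $k\in\Gamma^F\cap M_Q$, for some $Q$ with $\tr Q<\ve$, such that $k(x)=\gamma$ and $k(y)=\gamma'$.
\end{lem}

\begin{proof}
Let $t_0,\dots,t_m$ be equally spaced real numbers from $t$ to $t'$. Let $u_i$ be the affine function with gradient parallel to $x-y$ such that $u_i(y)=t_{i-1}$ and $u_i(x)=t_i$. The tuple $\prod_{i=1}^m g(t_{i-1})^{-1}(g\circ u_i)$ equals $1$ at $y$ and $g(t)^{-1}g(t')$ at $x$. It lies in $M_Q$, where $\tr Q=(t-t')^2/(m|x-y|^2)$ tends to zero as $m\to\infty$. Since $g(0)=1$, the element $\gamma'^{-1}\gamma$ is a product of elements of the form $g(t)^{-1}g(t')$. Multiply the corresponding tuples, and then multiply on the left by the constant $\gamma'$.
\end{proof}

The next lemma shows that errors lying in $\Gamma_f$ can be absorbed at arbitrarily small cost.

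\begin{lem}\label{lem:absorb}
For any $\nu_1,\dots,\nu_m\in(\Gamma_f)^F$ and $\ve>0$, there is $h\in M_\ve$ such that $h\nu_i\in M_\ve$ for all $i$.
\end{lem}

\begin{proof}
Say that $h\in\Gamma^F$ \emph{absorbs} $\nu$ if $h$ and $h\nu$ lie in the same $M_Q$. Call $\nu$ \emph{absorbable} if this can be achieved with $\tr Q$ arbitrarily small.

First let $\nu$ be an \emph{elementary} tuple, meaning that it equals $1$ except at one point $x$, where it is a left-normed commutator $[\gamma_1,\dots,\gamma_f]$ of elements of $\Gamma$. Here $[a,b]=a^{-1}b^{-1}ab$. Let $y_1,\dots,y_f$ be the other points of $F$. We construct tuples $A_j,B_j$ that agree at $y_1,\dots,y_j$ and satisfy
\[
A_j(x)^{-1}B_j(x)=[\gamma_1,\dots,\gamma_j].
\]
Take $A_1=1$, and use Lemma~\ref{lem:twopoint} to choose $B_1$ with $B_1(y_1)=1$ and $B_1(x)=\gamma_1$. Given $A_j$ and $B_j$, use the same lemma to choose $k$ with $k(y_{j+1})=A_j(y_{j+1})^{-1}$ and $k(x)=\gamma_{j+1}A_j(x)^{-1}$. Put
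\[
A_{j+1}=A_jkB_j,\qquad B_{j+1}=B_jkA_j.
\]
These tuples agree wherever $A_j$ and $B_j$ do, and also at $y_{j+1}$. Writing $\xi=A_j(x)^{-1}B_j(x)$, their values at $x$ are $A_j(x)\gamma_{j+1}\xi$ and $A_j(x)\xi\gamma_{j+1}$, as required. They lie in the same $M_Q$, with $\tr Q$ as small as we wish. Since $B_f=A_f\nu$, both $\nu$ and $\nu^{-1}$ are absorbable.

Elementary tuples generate $(\Gamma_f)^F$, and they are closed under conjugation in $\Gamma^F$. If $h$ absorbs $\nu$, and $h'$ absorbs $(h\nu)\nu'(h\nu)^{-1}$, then $h'h$ absorbs $\nu\nu'$. By induction on the number of generators in a product, every element of $(\Gamma_f)^F$ is absorbable.

Similarly, if $h$ absorbs $\nu_1,\dots,\nu_{i-1}$, and $h'$ absorbs $h\nu_ih^{-1}$, then $h'h$ absorbs $\nu_1,\dots,\nu_i$. So there is one $h$ with $h,h\nu_1,\dots,h\nu_m\in M_Q$ and $\tr Q<\ve$. Finally, multiply $h$ on the left by any element of $M_{\ve I-Q}$.
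\end{proof}

\begin{lem}\label{lem:radial}
For every $\lambda>0$ there is a radial tuple $z_\lambda\in\Gamma^F$ of the form $z_\lambda=\nu_\lambda P_\lambda$, where $\nu_\lambda\in(\Gamma_f)^F$ and $P_\lambda\in M_\lambda$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_s$ be as in Lemma~\ref{lem:multiset}. Let $\Phi$ be the free group on $X_1,\dots,X_s$, with lower central series $(\Phi_j)$. Define
\[
U_1=X_1\cdots X_s,\qquad U_{j+1}=\prod_\pi\pi(U_j),
\]
where $\pi$ runs over the permutations of the generators in some fixed order. We claim that $\pi(U_j)\equiv U_j$ modulo $\Phi_{j+1}$ for all $\pi$. This is clear for $j=1$. If it holds for $j$, then the factors of $U_{j+1}$ are congruent modulo $\Phi_{j+1}$, so they commute with one another modulo $\Phi_{j+2}$. A permutation of the generators only reorders these factors, which proves the claim.

The word $U_f$ contains no inverses, and every generator occurs in it the same number of times, say $m$. Let $P_\lambda(x)$ be its value at $X_i=g\bigl(\sqrt{\lambda/m}\,u_i(x)\bigr)$. Then $P_\lambda\in M_\lambda$. By the claim and Lemma~\ref{lem:multiset}, $P_\lambda(x)\equiv P_\lambda(y)$ modulo $\Gamma_f$ whenever $|x|=|y|$. Choose one point of $F$ of each norm, and let $z_\lambda(x)$ be the value of $P_\lambda$ at the chosen point of norm $|x|$.
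\end{proof}

Fix the tuples $z_\lambda$ from now on. They need not lie in any $M_Q$. Their role is to raise the weight of a tuple by a prescribed amount without destroying equalities between points of the same norm.

\begin{lem}\label{lem:merge}
Let $\mathcal P$ be a partition of $F$ in which the norm is constant on each part. For every $\ve>0$ and every finite $\Lambda\subset(0,\infty)$, there is $h\in M_\ve$, constant on each part of $\mathcal P$, such that $hz_\lambda\in M_{\ve+\lambda}$ for all $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
For the partition into singletons, apply Lemma~\ref{lem:absorb} to the tuples $\nu_\lambda$ with $\lambda\in\Lambda$, and note that $hz_\lambda=(h\nu_\lambda)P_\lambda$. Now assume the statement for $\mathcal P$, for all $\ve$ and $\Lambda$. It suffices to prove it for the partition obtained by merging the parts of two points $x,y$ with $|x|=|y|$.

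Fix $\ve$ and $\Lambda$. Let $C$ be the set of all $w\in L^F\cap T_\ve$ that are constant on each part of $\mathcal P$ and satisfy $wz_\lambda\in T_{\ve+\lambda}$ for all $\lambda\in\Lambda$. Since right multiplication is continuous, $C$ is compact. We claim that for every finite coloring $\kappa$ of $\Sigma$, extended to $\beta\Sigma$, some $w\in C$ satisfies $\kappa(w(x))=\kappa(w(y))$.

Suppose that $\kappa$ has $q$ colors, and put $\eta=\ve/(2q+1)$. Apply the hypothesis on $\mathcal P$ with $\eta$ in place of $\ve$, and with the set
\[
\Lambda\cup\{\ve-m\eta:1\le m\le2q\}
\]
in place of $\Lambda$. This gives a tuple $h\in M_\eta$. Multiplying it on the left by a constant, we may assume that $h(x)=1$. Let $\gamma=h(y)$. Two of the elements $1,\gamma^2,\gamma^4,\dots,\gamma^{2q}$ have the same color, say $\gamma^i$ and $\gamma^{i+m}$ with $2\le m\le2q$. Put $\tau=\ve-m\eta$ and $\zeta=z_\tau(x)=z_\tau(y)$, and define
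\[
w=\gamma^i\,(hz_\tau)\,\zeta^{-1}\,h^{m-1}.
\]
Then $w(x)=\gamma^i$ and $w(y)=\gamma^{i+m}$ have the same color. The tuple $w$ is constant on each part of $\mathcal P$ because $z_\tau$ is radial. It lies in $M_\ve$ because $(\eta+\tau)+(m-1)\eta=\ve$. Since $m\geq2$, it ends with a factor $h$. Replacing this factor by $hz_\lambda\in M_{\eta+\lambda}$ shows that $wz_\lambda\in M_{\ve+\lambda}$ for $\lambda\in\Lambda$. Thus $w\in C$, and the claim follows.

The sets $\{w\in C:\kappa(w(x))=\kappa(w(y))\}$ are closed. They have the finite intersection property, since finitely many colorings have a common refinement. Hence some $w$ lies in all of them, and then $w(x)=w(y)$. The tuple $\omega w\in G^F$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:canonical}]
Apply Lemma~\ref{lem:merge} to the partition of $F$ by norm, with $\ve=1$ and $\Lambda=\emptyset$. This gives a radial tuple $h\in T_1$.

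Let $\chi$ be an $r$-coloring of the space $\bigcup_n\E^n$ of finitely supported real sequences. Padding words with zeros, we regard $\chi$ as a coloring of $\Sigma$, and we extend it to $\beta\Sigma$. The tuples $w$ with $\chi(w(x))=\chi(h(x))$ for all $x\in F$ form a neighborhood of $h$, so one of them lies in $W_I$. This tuple is an isometric embedding of $F$ on which the color is radial.

By compactness, some finite subset of $\bigcup_n\E^n$ contains the image of such an embedding for every $r$-coloring. This subset lies in a single $\E^n$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW23} D. Conlon and Y.-H. Wu. More on lines in Euclidean Ramsey theory. arXiv:2208.13513.

\bibitem{CMY24} G. Currier, K. Moore, and C. H. Yip. Any two-coloring of the plane contains monochromatic 3-term arithmetic progressions. \emph{Combinatorica}, 44(6):1367--1380, 2024.

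\bibitem{CMY} G. Currier, K. Moore, and C. H. Yip. Avoiding short progressions in Euclidean Ramsey theory. arXiv:2404.19233.

\bibitem{E73} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, and E. G. Straus. Euclidean Ramsey theorems. I. \emph{J. Combin. Theory Ser. A}, 14:341--363, 1973.

\bibitem{FT24} J. F\"uhrer and G. T\'oth. Progressions in Euclidean Ramsey theory. \emph{European J. Combin.}, 2025.

\bibitem{HS} N. Hindman and D. Strauss. \emph{Algebra in the Stone--\v{C}ech Compactification}. De Gruyter, second edition, 2012.

\bibitem{HHL} R. Hoff, G. Hu, and Y. Liu. Euclidean Ramsey theory for lines and finite configurations. arXiv:2611.14131.

\bibitem{K91} I. K\v{r}\'i\v{z}. Permutation groups in Euclidean Ramsey theory. \emph{Proc. Amer. Math. Soc.}, 112(3):899--907, 1991.

\bibitem{LY} H. C. Leung and C. H. Yip. Avoiding short progressions in Euclidean Ramsey theory II. arXiv:2611.12360.

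\bibitem{OAI} OpenAI. A classification of finite Euclidean Ramsey configurations. Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{S01} A. D. Szlam. Monochromatic translates of configurations in the plane. \emph{J. Combin. Theory Ser. A}, 93(1):173--176, 2001.

\end{thebibliography}

\end{document}
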